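# Fermionic Chiral Null Models and the Classification of Conformal Deformations of Schwarzschild and Kerr Spacetimes via Super Poisson-Lie T-duality/Plurality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all one-loop conformal, super Poisson-Lie dualizable $\sigma$-models in which the Kerr exterior, with vanishing bosonic $B$-field and constant reduced dilaton, is coupled to two fermionic fields. The Drinfeld superdouble is any one of dimension $(4|4)$ with Abelian even part, and the fermionic couplings are arbitrary functions of the two spectators. Apart from constant invariant couplings, every solution is a fermionic chiral null model, and the beta-function equations reduce to a linear system for two functions. A superdouble admits such solutions exactly when its odd part contains an invariant line, and they then form infinite-dimensional families. We also determine which $(2|2)$-dimensional supergroups carry a solution on their semi-Abelian superdouble; $GL(1|1)$ does not. For the three supergroups recently studied by Eghbali, Hosseinpour-Sadid and Rezaei-Aghdam, the condition on the dilaton is automatic, and the general solution contains two arbitrary stationary axisymmetric harmonic functions. Their Schwarzschild solution is the case in which one function is constant and the other is a monopole.

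## 1 Introduction

T-duality relates string backgrounds whose geometries can be very different. Buscher [1] derived it for an Abelian isometry. De la Ossa and Quevedo [2] extended it to non-Abelian isometry groups, with the Schwarzschild metric among their first examples. Klimčík and Ševera [3] then replaced isometry by a weaker condition governed by a Drinfeld double, and von Unge [4] used the different decompositions of one double to define T-plurality. Both constructions were carried over to supermanifolds [5, 6] and applied to the BTZ metric coupled to two fermions [7]. A formulation in superspace double field theory was given in [8].

The closest work to ours is that of Eghbali, Hosseinpour-Sadid and Rezaei-Aghdam [9]. They coupled the Schwarzschild metric to two fermions on the supergroups $(C^3+A)$, $C^3\otimes A_{1,1}$ and $(2A_{1,1}+2A)^0$, using an ansatz with three functions of $r$. They found a conformal solution with three constants, whose only non-constant coupling is $\log|1-2M/r|$, and constructed its duals and several plurals. This leaves open which other superdoubles, couplings and black holes are possible. We address these questions in two steps.

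- First, we classify the conformal models of Kerr type, defined in Sec. 2, for all superdoubles and all their decompositions with unimodular dual at once. No ansatz is made for the fermionic couplings. The result is the Theorem of Sec. 4.

- Second, we make the classification explicit for semi-Abelian superdoubles. This gives an existence criterion for every supergroup and the general solution for the three supergroups of [9].

Our main tool is the generalized Ricci tensor of Ševera and Valach [10]. The solutions are fermionic analogues of the chiral null models of Horowitz and Tseytlin [11]. Generating solutions from harmonic maps into null totally geodesic submanifolds is also a known method [12]. The main point here is the converse: there are no other non-constant solutions.

Section 2 defines the models and recalls the beta-function equations. Section 3 describes the superdoubles and reduces the equations to the spectator space. The classification is proved in Sec. 4 and made explicit in Sec. 5. Section 6 states its limits.

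## 2 Review of super Poisson-Lie dualizable models with spectator fields

#### *The Kerr background*

Let $M>0$ and $|\mathsf a|<M$, and put $\Sigma=r^2+\mathsf a^2\cos^2\theta$ and $\Delta_r=r^2-2Mr+\mathsf a^2=(r-r_+)(r-r_-)$. The spectators $y^i=(r,\theta)$ range over $O=\{r>r_+,\ 0<\theta<\pi\}$. With $x^a=(t,\varphi)$, the Kerr metric is
$$
ds^2=\gamma_{ij}dy^idy^j+g_{ab}(y)dx^adx^b,\qquad \gamma=\Sigma\Big(\frac{dr^2}{\Delta_r}+d\theta^2\Big),\tag{2.1}
$$
$$
g_{tt}=-1+\frac{2Mr}{\Sigma},\qquad g_{t\varphi}=-\frac{2M\mathsf a r\sin^2\theta}{\Sigma},\qquad g_{\varphi\varphi}=\Big(r^2+\mathsf a^2+\frac{2M\mathsf a^2r\sin^2\theta}{\Sigma}\Big)\sin^2\theta .
$$
Schwarzschild spacetime is the case $\mathsf a=0$. On functions of $y$ the wave operator is elliptic:
$$
\Box=\Sigma^{-1}\big(\partial_r\Delta_r\partial_r+\csc\theta\,\partial_\theta\sin\theta\,\partial_\theta\big).
$$

We will use the following elementary fact. Neither $\det g_{ab}=-\Delta_r\sin^2\theta$ nor $g_{ab}v^av^b$, for constant $v\neq0$, is constant on an open subset of $O$. Indeed, $g_{ab}v^av^b$ is analytic, and it either grows like $r^2$ or is a non-zero multiple of $g_{tt}$.

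#### *Models of Kerr type*

Let $\mathfrak d=\mathfrak d_0\oplus\mathfrak d_1$ be a real Drinfeld superdouble of dimension $(4|4)$ with $\mathfrak d_0$ Abelian. Its invariant form $\langle\cdot,\cdot\rangle$ restricts to a metric $\eta$ of signature $(2,2)$ on $\mathfrak d_0$ and to a symplectic form $\omega$ on $\mathfrak d_1$.

A dualizable model is given by the spectator couplings, an orthogonal splitting $\mathfrak d=\mathfrak d_+(y)\oplus\mathfrak d_-(y)$ and a density $\mu$ on $O$. For a Manin decomposition $\mathfrak d=\mathfrak g\oplus\tilde{\mathfrak g}$, one writes $\mathfrak d_+$ as the graph of a supermatrix $E_0(y)$. The model on $O\times G$ then has the coupling $(E_0^{-1}+\Pi)^{-1}$ in the right-invariant frame, where $\Pi$ is the super Poisson structure [5, 9].

We take $\tilde{\mathfrak g}$ unimodular. The dilaton $\Phi$ is then defined by
$$
e^{-2\Phi}\,\mathrm{vol}=\mu\otimes(\text{left Haar density of }G),\tag{2.2}
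$$
where $\mathrm{vol}$ is the density of the supermetric. This is the usual Poisson-Lie dilaton rule [4, 10]. Duality and plurality change the decomposition and keep $\mathfrak d_\pm$ and $\mu$ fixed. We require the background to be non-degenerate only over a dense open subset of $O$.

Since the spectators are bosonic, the splitting respects the grading. We call the model of **Kerr type** if the spectator metric is $\gamma$, the mixed spectator couplings vanish, and
$$
\mathfrak d_\pm=\mathrm{span}\{T_a\pm g_{ab}\tilde T^b\}\oplus\ker(J\mp1),\qquad \mu=e^{-2\phi(y)}\,\Sigma\sin\theta\,dr\,d\theta .\tag{2.3}
$$
Here $T_A=(T_a,\tilde T^a)$ is a basis of $\mathfrak d_0$ with the canonical pairing, and $J(y)$ is an arbitrary smooth, traceless, $\omega$-self-adjoint involution of $\mathfrak d_1$. We write $\mathfrak d_{0\pm}$ for the first summand.

The function $\phi$ is the *reduced dilaton*, and it is constant for the Kerr vacuum. The basis $T_A$ need not be adapted to the decomposition, so all duals and plurals are included. The models of [9] are of this type, with $\mathsf a=0$ and $\phi$ constant.

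#### *Conformal invariance at the one-loop level*

Consider a Courant algebroid with an orthogonal splitting $V_+\oplus V_-$ and a divergence. For $u\in V_+$ and $u'\in V_-$, Ševera and Valach [10, Secs. 3, 4] define
$$
\mathrm{GRic}(u,u')=\mathrm{div}[u',u]_+-u'\cdot\mathrm{div}\,u-\mathrm{Str}_{V_+}[[\,\cdot\,,u']_-,u]_+,\tag{2.4}
$$
$$
\mathcal R=(\mathrm{div}\,e^\alpha)(\mathrm{div}\,e_\alpha)+2e^\alpha\cdot\mathrm{div}\,e_\alpha-\tfrac16c_{\alpha\beta\delta}c^{\alpha\beta\delta}-\tfrac12c_{\alpha\beta\bar\delta}c^{\alpha\beta\bar\delta}.\tag{2.5}
$$
The $c$'s are the structure functions of frames $e_\alpha$ of $V_+$ and $e_{\bar\alpha}$ of $V_-$ with constant pairings. We use two of their results.

1. For a $\sigma$-model, $\mathrm{GRic}=0$ is the pair of one-loop equations for the metric and the $B$-field, and $-2\mathcal R=R+4\nabla^2\Phi-4(\nabla\Phi)^2-\frac1{12}H^2$. The dilaton equation is therefore $-2\mathcal R=4\Lambda$, with $\Lambda$ the constant of [9].

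2. For a dualizable model, both quantities may be computed in $\mathcal E=(TO\oplus T^*O)\oplus\mathfrak d$, with $V_\pm=\mathrm{graph}(\pm\gamma)\oplus\mathfrak d_\pm$ and the divergence of $\mu$ [10, Sec. 5]. The result does not depend on the decomposition.

These are identities of tensor calculus, valid in every dimension and signature. They hold on supermanifolds by the sign rule, with traces replaced by supertraces, as already written in (2.4). The graded generalized frame on $G$ is constructed in [8, Sec. 4].

## 3 Structure of the superdoubles and reduction of the beta-function equations

### 3.1 The two types of superdoubles

Let $\rho:\mathfrak d_0\to\mathfrak{sp}(\mathfrak d_1)$ be the adjoint action, and let $\rho_A=\rho(T_A)$. These four matrices commute. By invariance, the components of $[x,x]$, for $x\in\mathfrak d_1$, are the quadratic Hamiltonians $\pm\omega(\rho_Ax,x)$, so they Poisson commute. The super Jacobi identity gives the familiar quartic condition $\langle[x,x],[x,x]\rangle=0$ (cf. [13]).

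**Lemma 1.** *One of the following holds.*

*(I) $\rho$ vanishes on a null plane $L\subset\mathfrak d_0$.*

*(II) In some symplectic basis $\rho_A=\begin{pmatrix}0&S_A\\0&0\end{pmatrix}$, where the $S_A$ span the symmetric $2\times2$ matrices.*

*In both cases $\eta^{AB}\rho_A\rho_B=0$.*

*Proof.* Identify $\mathfrak d_0$ with the real $2\times2$ matrices, so that $\eta$ is the determinant. Then $[x,x]$ is a matrix of quadratic forms with zero determinant. By unique factorization it equals $\mathbf p\,\mathbf q^T$, where $\mathbf p$ and $\mathbf q$ are columns of homogeneous polynomials. Let $\mathcal P$ and $\mathcal Q$ be the spans of their entries.

If either span has dimension at most one, $[x,x]$ lies in a fixed null plane $L=L^\perp$. Then $\rho(L)=0$, which is (I).

Otherwise $\mathcal P$ and $\mathcal Q$ are planes of linear forms. For $p\in\mathcal P$ and a basis $q,q'$ of $\mathcal Q$,
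$$
0=\{pq,pq'\}=p\,\big(\{q,q'\}p+\{q,p\}q'+\{p,q'\}q\big).
$$
If $p\notin\mathcal Q$, this makes the three-dimensional span of $p,q,q'$ isotropic, which is impossible. Hence $\mathcal P=\mathcal Q$. Now $\{q^2,q'^2\}=0$ shows that this plane is isotropic. The Hamiltonians span its symmetric square, which is (II).

In case (II) all products $\rho_A\rho_B$ vanish. In case (I), use a canonical basis whose second half spans $L$. Each term of $\eta^{AB}\rho_A\rho_B$ then has a zero factor. ∎

### 3.2 The space of fermionic couplings

Let $W$ be the space of traceless $\omega$-self-adjoint operators on $\mathfrak d_1$, with the form $(X,X')=\frac14\mathrm{tr}XX'$. In a symplectic basis its elements are
$$
X=\begin{pmatrix}Y&\beta\epsilon\\ \beta'\epsilon&Y^T\end{pmatrix},\qquad \mathrm{tr}\,Y=0,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3.1}
$$
They satisfy $X^2=(X,X)\mathbb 1$ and $(X,X)=-\det Y-\beta\beta'$. Thus $W$ has signature $(3,2)$, and $J$ takes values in the quadric $(J,J)=1$. The tangent space $J^\perp$ has signature $(2,2)$ and consists of the elements of $W$ that anticommute with $J$.

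For a line $\ell\subset\mathfrak d_1$, the space $N_\ell=\{X\in W:X\ell=0\}$ is a null plane, and
$$
N_\ell^\perp=\{X\in W:X\ell\subset\ell\}.\tag{3.2}
$$
Both statements can be read off from (3.1) when $\ell$ is the first basis line. The map $\ell\mapsto N_\ell$ is the classical $Sp(4,\mathbb R)$-equivariant bijection between lines of $\mathfrak d_1$ and null planes of $W$.

### 3.3 The reduced equations

Let $V^0_\pm$ be the even part of $V_\pm$. We identify it with the Kerr tangent space through $\partial_i\pm\gamma_{ij}dy^j\leftrightarrow\partial_i$ and $T_a\pm g_{ab}\tilde T^b\leftrightarrow\partial_a$.

For an even section $c$ of $\mathcal E$, with vector part $c^i\partial_i$ and $\mathfrak d_0$-part $c^AT_A$, put $\mathcal D_c=c^i\partial_i+c^A\rho_A$. On $W$ the $\rho_A$ act by commutators. Define
$$
\mathcal H^{AB}T_A\otimes T_B=g^{ab}T_a\otimes T_b+g_{ab}\tilde T^a\otimes\tilde T^b,\qquad K_{AB}=([\rho_A,J],[\rho_B,J]),
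$$
$$
|\mathcal DJ|^2=\gamma^{ij}(\partial_iJ,\partial_jJ)+\mathcal H^{AB}K_{AB},\qquad \mathcal LJ=\Box_\phi J+\mathcal H^{AB}[\rho_A,[\rho_B,J]],
$$
where $\Box_\phi=\Box-2\nabla\phi\cdot\nabla$.

**Lemma 2.** *A model of Kerr type is one-loop conformal if and only if*
$$
(\mathcal D_cJ,\mathcal D_{c'}J)=4\nabla\nabla\phi\,(c,c')\qquad\text{for all }c\in V^0_+,\ c'\in V^0_-,\tag{3.3}
$$
$$
\mathcal LJ=-|\mathcal DJ|^2J,\tag{3.4}
$$
$$
4\Box\phi-4(\nabla\phi)^2-\tfrac12|\mathcal DJ|^2=4\Lambda .\tag{3.5}
$$

*Proof.* Give the sections $x,x'$ of $\mathfrak d_1$ anticommuting coefficients, so that they can be treated as even. Their anchor is zero, and their brackets are
$$
[c,x]=-[x,c]=\mathcal D_cx,\qquad \langle[x,x'],c\rangle=\langle x',\mathcal D_cx\rangle .
$$
Put $P_\pm=\frac12(1\pm J)$. Let $e_I,e^I$ be dual frames of $V^0_+$, and let $f_I,f^I$ be dual frames of $V^0_-$. Then
$$
\mathcal D_{e_I}\otimes\mathcal D_{e^I}+\mathcal D_{f_I}\otimes\mathcal D_{f^I}=\eta^{AB}\rho_A\otimes\rho_B,
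$$
$$
\mathcal D_{e_I}\otimes\mathcal D_{e^I}-\mathcal D_{f_I}\otimes\mathcal D_{f^I}=\gamma^{ij}\partial_i\otimes\partial_j+\mathcal H^{AB}\rho_A\otimes\rho_B .
$$
The components of GRic with exactly one odd argument vanish by parity.

*Two even arguments.* The terms of (2.4) that do not involve $\mathfrak d_1$ are those of the Kerr metric with dilaton $\phi$. They give $2\nabla\nabla\phi$. The odd part of the supertrace adds
$$
\mathrm{tr}(P_+\mathcal D_cP_-\mathcal D_{c'}P_+)=-\tfrac14\mathrm{tr}\big(P_+(\mathcal D_cJ)(\mathcal D_{c'}J)\big)=-\tfrac12(\mathcal D_cJ,\mathcal D_{c'}J).\tag{3.6}
$$
The last step uses $\mathrm{tr}(JXX')=0$ for $X,X'\in J^\perp$, which follows by taking adjoints and anticommuting $J$. This gives (3.3).

*Two odd arguments.* Let $Jx=x$ and $Jx'=-x'$. The divergence term and the even and odd parts of the supertrace give, in that order,
$$
\mathrm{GRic}(x,x')=\mathrm{div}\big(\langle x,\mathcal D_{e_I}x'\rangle e^I\big)-\langle x,\mathcal D_{e^I}P_-\mathcal D_{e_I}x'\rangle+\langle P_+\mathcal D_{f_I}x',P_+\mathcal D_{f^I}x\rangle .
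$$
The directions along $O$ contribute
$$
\tfrac12\langle x,\Box_\phi x'\rangle+\gamma^{ij}\langle\partial_ix,P_-\partial_jx'\rangle=-\tfrac14\langle x,(\Box_\phi J)x'\rangle ,
$$
where the equality follows by differentiating $Jx'=-x'$ twice. The directions along $\mathfrak d_0$ contribute
$$
-\tfrac12\eta^{AB}\langle x,\rho_A\rho_Bx'\rangle+\tfrac12\mathcal H^{AB}\langle x,\rho_AJ\rho_Bx'\rangle .
$$
The first term vanishes by Lemma 1, and the second equals $-\frac14\mathcal H^{AB}\langle x,[\rho_A,[\rho_B,J]]x'\rangle$. Therefore
$$
\mathrm{GRic}(x,x')=-\tfrac14\langle x,(\mathcal LJ)x'\rangle .
$$
This vanishes exactly when $\mathcal LJ$ is proportional to $J$. Differentiating $(J,J)=1$ twice fixes the coefficient and gives (3.4).

*The dilaton equation.* The structure functions with two odd indices add to (2.5) the amount
$$
\tfrac12\eta^{AB}\mathrm{Str}(P_+\rho_AP_+\rho_B)+\mathrm{Str}(P_+\mathcal D_{e^I}P_-\mathcal D_{e_I}P_+)=\tfrac12\eta^{AB}\mathrm{Str}(P_+\rho_A\rho_B)+\tfrac14|\mathcal DJ|^2 ,
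$$
by (3.6). The first term on the right vanishes by Lemma 1, and (3.5) follows. ∎

## 4 Classification of the conformal models of Kerr type

**Theorem.** *A model of Kerr type with constant reduced dilaton is one-loop conformal if and only if $\Lambda=0$ and at least one of the following holds.*

*(R) Rigid models: $J$ is constant and commutes with all $\rho_A$.*

*(C) Chiral null models: there are a line $\ell\subset\mathfrak d_1$, invariant under all $\rho_A$, and a sign $s=\pm1$, such that $J(y)|_\ell=s$ for all $y$ and*
$$
\Box J+\mathcal H^{AB}[\rho_A,[\rho_B,J]]=0 .\tag{4.1}
$$

*For every invariant line and either sign, the solutions of type (C) form an infinite-dimensional affine space. In particular, non-rigid models exist if and only if the $\rho_A$ have a common real eigenvector.*

### 4.1 Sufficiency and existence

In case (R), $\mathcal DJ=0$ and Lemma 2 applies at once. In case (C), both $\partial_iJ$ and $[\rho_A,J]$ annihilate $\ell$, so they lie in the null plane $N_\ell$. Hence (3.3) holds, (3.5) holds with $\Lambda=0$, and (3.4) becomes (4.1).

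The set $\{X\in W:X|_\ell=s\}$ is an affine plane parallel to $N_\ell$. It lies in the quadric, because $X^2=(X,X)\mathbb 1$. Equation (4.1) is therefore a linear, possibly inhomogeneous system for two functions, with analytic coefficients and principal part $\Box$.

By Malgrange's theorem [14], an analytic elliptic operator on a connected non-compact manifold is surjective on smooth functions, and its solutions on a coordinate disc are limits of global solutions. The local solution space is infinite-dimensional, so the global one is too. This proves the existence statement.

The rest of this section proves necessity. We assume (3.3)–(3.5) with $\phi$ constant.

### 4.2 All derivatives of $J$ are null and mutually orthogonal

The operators $\partial_i$ occur in both $V^0_+$ and $V^0_-$. So (3.3) says
$$
(\partial_iJ,\partial_jJ)=0,\qquad(\partial_iJ,[\rho_A,J])=0,\qquad K(\mathfrak d_{0+},\mathfrak d_{0-})=0 .\tag{4.2}
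$$
We show that in fact $K=0$.

*Type (I).* Suppose that $L$ meets $\mathfrak d_{0+}(y)$ or $\mathfrak d_{0-}(y)$ non-trivially, and consider the projection of $L$ to $\mathrm{span}\{T_a\}$.

- If it has rank two, $L$ is the graph of a constant matrix $b\epsilon$, and $\det g_{ab}+b^2=0$ at $y$.
- If it has rank one, its image is spanned by a constant vector $v$, and $g_{ab}v^av^b=0$ at $y$.
- Rank zero is impossible.

By the fact noted in Sec. 2, neither equation holds on an open set. So $\mathfrak d_0=L\oplus\mathfrak d_{0+}=L\oplus\mathfrak d_{0-}$ for $y$ in a dense set. Since $K(L,\cdot)=0$, (4.2) gives $K=0$.

*Type (II).* Write $J$ as in (3.1). Then
$$
K_{AB}=\tfrac12\beta'^2\,\mathrm{tr}(S_A\epsilon S_B\epsilon).
$$
Since $\mathrm{tr}(S\epsilon S\epsilon)=-2\det S$, the trace is a constant form of rank three on $\mathfrak d_0$. Wherever $\beta'\ne0$, (4.2) forces its radical, a constant line, to lie in $\mathfrak d_{0+}(y)$ or $\mathfrak d_{0-}(y)$. This would make $g_{ab}v^av^b$ constant on an open set, for some $v\neq0$. Hence $\beta'=0$ everywhere, and $K=0$. It also follows that $\rho_AJ\rho_B=0$, so
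$$
[\rho_A,[\rho_B,J]]=0\qquad\text{in type (II).}\tag{4.3}
$$

In both types $|\mathcal DJ|^2=0$. Thus $\Lambda=0$ and $J$ satisfies (4.1). By elliptic regularity, $J$ is real analytic on $O$.

### 4.3 Construction of the invariant line

Define an analytic map from $O\times\mathfrak d_0$ to the quadric by
$$
U(y,z)=e^{\rho(z)}J(y)e^{-\rho(z)}.
$$
Because the $\rho_A$ commute, the image of $dU$ is totally null at every point, and
$$
\big(\Box+\mathcal H^{AB}\partial_{z^A}\partial_{z^B}\big)U=0 .\tag{4.4}
$$
The maximal rank of $dU$ is at most two, since $U^\perp$ has signature $(2,2)$. Rank zero is case (R).

In the other cases it suffices to find a $\rho$-invariant null plane $N$ orthogonal to every $J(y)$. Then $N=N_\ell$ for an invariant line $\ell$, and (3.2) gives $J\ell=\ell$, which is case (C).

*Rank two.* Work near a point of rank two, put $N=\mathrm{im}\,dU$, and let $k,l,m$ label all six coordinates. The expression $(\partial_k\partial_lU,\partial_mU)$ is symmetric in $k,l$. It is antisymmetric in $l,m$, because $(\partial_lU,\partial_mU)=0$. Hence it vanishes. Also $(\partial_k\partial_lU,U)=0$. It follows that
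$$
\partial_k\partial_lU\in(N\oplus\mathbb RU)^\perp=N,
$$
so $N$ is locally constant. By analyticity, $\mathrm{im}\,dU\subset N$ and $U\perp N$ everywhere. Translation in $z$ shows that $N$ is $\rho$-invariant.

*Rank one.* Locally $U=\Gamma(\tau)$, where $\Gamma$ is an immersed null curve and $d\tau\neq0$. Suppose first that $\Gamma''$ is everywhere parallel to $\Gamma'$. As above, $\mathrm{im}\,dU$ then lies in a fixed invariant null line $N_1$, and $U\perp N_1$.

The class of $J$ in $N_1^\perp/N_1$ is a constant unit vector, annihilated by the $\rho_A$. Its orthogonal complement there has signature $(1,1)$, and each of its two null lines is $\rho$-invariant. The preimage of either line is the required plane $N$.

### 4.4 Exclusion of curved null curves

It remains to exclude rank one with $\Gamma'$ and $\Gamma''$ independent near some point, which we may take to be $(y_0,0)$. Equation (4.4) then splits into
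$$
\gamma^{ij}\partial_i\tau\,\partial_j\tau+\mathcal H^{AB}\partial_A\tau\,\partial_B\tau=0,\qquad \big(\Box+\mathcal H^{AB}\partial_A\partial_B\big)\tau=0 .
$$
Since $\gamma$ is positive definite, some $\partial_A\tau$ is non-zero. So there is an $X\in\rho(\mathfrak d_0)$ with $[X,J(y_0)]\ne0$, and we can parametrize the curve as $\Gamma(\tau)=e^{\tau X}J(y_0)e^{-\tau X}$. By (4.3) the superdouble is of type (I), since otherwise $\Gamma''=0$.

The rank is one, so $[\rho_A,J(y_0)]=v_A[X,J(y_0)]$ for some constants $v_A=(v_a,\tilde v^a)$, not all zero. Commutativity extends this relation along $\Gamma$, and therefore $\tau=v_Az^A+\sigma(y)$. The covector $v$ annihilates $L$, so it is null. We arrive at
$$
\Box\sigma=0,\qquad|\nabla\sigma|^2=w:=-g^{ab}v_av_b-g_{ab}\tilde v^a\tilde v^b,\qquad v_a\tilde v^a=0 .\tag{4.5}
$$

Near $y_0$ we have $\partial_iJ=\partial_i\sigma\,[X,J]$. For any auxiliary Euclidean norm on $W$ this gives $\|\nabla J\|^2=w\,\|[X,J]\|^2$. By analyticity this identity holds on all of $O$, and $[X,J]\neq0$ on a dense set. Hence $w\ge0$ on $O$.

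As $\theta\to0$ at fixed $r$, $g^{\varphi\varphi}\to+\infty$ while the other coefficients in $w$ stay bounded. So $v_\varphi=0$. As $r\to\infty$, the same argument with $g_{\varphi\varphi}$ gives $\tilde v^\varphi=0$. Then $v_t\tilde v^t=0$, and two cases are left.

*The case $v_t\neq0$.* By (4.5), the gradient of $v_tt+\sigma$ is null and divergence-free on an open part of Kerr spacetime. It generates a geodesic congruence without twist or expansion. By the vacuum Raychaudhuri equation the congruence has no shear either. By the Goldberg-Sachs theorem [15] it follows a repeated principal null direction. But the two principal congruences of Kerr have expansion $\pm r/\Sigma\ne0$, a contradiction.

*The case $\tilde v^t\neq0$.* Now $w=-g_{tt}(\tilde v^t)^2$. For $\mathsf a\ne0$ this is negative in the ergoregion, a contradiction.

For $\mathsf a=0$, put $\mathcal A=\frac12\log(1-2M/r)$ and $\mathcal B=\log(r\sin\theta)$. Then $\Box\mathcal A=0$ and $|\nabla\sigma|=|\tilde v^t|e^{\mathcal A}$. Bochner's formula on the Ricci-flat spacetime gives
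$$
|\nabla\nabla\sigma|^2=\tfrac12\Box|\nabla\sigma|^2=2|\nabla\sigma|^2|\nabla\mathcal A|^2 .\tag{4.6}
$$
Take an orthonormal frame on $O$ whose first vector is along $\nabla\sigma$, and denote frame derivatives by subscripts. The traceless endomorphism $\nabla\nabla\sigma/|\nabla\sigma|$ has the entries $\mathcal A_1$ and $\mathcal B_1$ along $\partial_t$ and $\partial_\varphi$. Along $O$ it has the block
$$
\begin{pmatrix}\mathcal A_1&\mathcal A_2\\ \mathcal A_2&-2\mathcal A_1-\mathcal B_1\end{pmatrix}.
$$
So (4.6) reduces to $\mathcal B_1^2+(2\mathcal A_1+\mathcal B_1)^2=0$. Thus $\nabla\sigma$ is orthogonal to both $\nabla\mathcal A$ and $\nabla\mathcal B$, which are independent off the equator. This contradicts $\nabla\sigma\ne0$ and completes the proof of the Theorem. ∎

## 5 Explicit backgrounds on the semi-Abelian superdoubles

Let $\tilde{\mathfrak g}=\mathfrak g^*$ be Abelian and $\mathfrak g_0=\mathrm{span}\{T_t,T_\varphi\}$. Write the fermionic block of $E_0$ as
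$$
E=S+F\epsilon,\qquad S=\begin{pmatrix}n&m\\m&h\end{pmatrix},\qquad F\neq0 .
$$
The function $F$ enters the supermetric, and $S$ enters the $B$-field. The eigenspaces of $J$ in $\mathfrak g_1\oplus\mathfrak g_1^*$ are the graphs of $E$ and $E^T$. Therefore
$$
J=\frac1F\begin{pmatrix}\epsilon S&-\epsilon\\ (\det E)\,\epsilon&(\epsilon S)^T\end{pmatrix},\qquad (dJ,dJ)=-\frac{dF^2+dn\,dh-dm^2}{F^2}.\tag{5.1}
$$

If $T_a$ acts on $\mathfrak g_1$ by the matrix $Z_a$, then $[\rho(T_a),J]$ corresponds to $\delta_aE=-Z_a^TE-EZ_a$. The generator $\tilde T^a$ shifts $S$ by the $T_a$-component of the odd bracket, up to sign. For unimodular $G$, (2.2) gives $\Phi=\phi-\frac12\log|F|$ up to a constant.

### 5.1 The supergroups that carry a conformal model

**Corollary.** *A $(2|2)$-dimensional Lie superalgebra $\mathfrak g$ with Abelian even part carries a conformal model of Kerr type with constant $\phi$ on its semi-Abelian superdouble if and only if*

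*(a) $\mathfrak g$ has an ideal of dimension $(0|1)$, or*

*(b) $[\mathfrak g_1,\mathfrak g_1]=0$ and $\mathfrak g_0$ acts non-trivially on $\mathfrak g_1$ by rotations.*

*In case (a) there are infinite-dimensional families. In case (b) there is only the product of Kerr spacetime with flat $\mathbb R^{0|2}$, with $H=0$. In particular, $\mathfrak{gl}(1|1)$ carries no such model.*

*Proof.* In case (C), the line $\ell$ lies in the graph of $E$ or $E^T$. So it is spanned by $Q_1+p$, with $0\neq Q_1\in\mathfrak g_1$ and $p\in\mathfrak g_1^*$. Invariance under the $T_a$ makes $Q_1$ an eigenvector of $\mathfrak g_0$. Invariance under the $\tilde T^a$ gives $[Q_1,\mathfrak g_1]=0$. Hence $Q_1$ spans an ideal. Conversely, any such ideal is an invariant line, and the corresponding models are given in Sec. 5.2.

In case (R), the image of each $\rho(\tilde T^a)$ is a $J$-invariant subspace of $\mathfrak g_1^*$. Since $\mathfrak g_1^*$ contains no eigenvector of $J$, this image is zero, and so $[\mathfrak g_1,\mathfrak g_1]=0$. Invariance of $F$ makes the $Z_a$ traceless. Commuting elements of $\mathfrak{sl}(2,\mathbb R)$ either have a common real eigenvector, giving (a), or generate rotations, giving (b).

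In case (b), $E$ is a constant invariant form. The coordinates defined by $g=e^{x^aT_a}e^{\psi Q_1+\chi Q_2}$, for a basis $Q_1,Q_2$ of $\mathfrak g_1$, then display the product structure. ∎

### 5.2 The general chiral null background

In case (a), choose a basis with
$$
[T_a,Q_1]=\lambda_aQ_1,\qquad[T_a,Q_2]=\kappa_aQ_2+\nu_aQ_1,\qquad[Q_1,\mathfrak g_1]=0 .
$$
The line spanned by $Q_1+p$, with $p=(p_1,p_2)$ constant, is invariant exactly when
$$
\lambda_ap_1=0,\qquad\nu_ap_1+(\lambda_a+\kappa_a)p_2=0 .\tag{5.2}
$$
The condition $J|_\ell=s$ reads $n=p_1$ and $m=p_2+sF$. By (5.1), $J$ is then affine in $u_1=1/F$ and $u_2=h/F$. The general solution therefore has the form
$$
F=\frac1{u_1},\qquad n=p_1,\qquad m=p_2+\frac s{u_1},\qquad h=\frac{u_2}{u_1}.\tag{5.3}
$$

The generators $T_a$ act by
$$
\delta_au_1=(\lambda_a+\kappa_a)u_1,\qquad\delta_au_2=(\lambda_a-\kappa_a)u_2-2\nu_a(s+p_2u_1).
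$$
The $\tilde T^a$ shift $u_2$ by multiples of $u_1$, so their second variations vanish. With contractions taken using $g^{ab}$, equation (4.1) becomes
$$
\Box u_1+(\lambda+\kappa)^2u_1=0,\qquad\Box u_2+(\lambda-\kappa)^2u_2=2s\,(\lambda-\kappa)\cdot\nu+4p_2\,(\lambda\cdot\nu)\,u_1 .\tag{5.4}
$$
By [14], the first equation has infinitely many independent solutions, and the second can be solved for each of them. The background is non-degenerate where $u_1\ne0$, which is a dense open set whenever $u_1\not\equiv0$.

For Abelian $\mathfrak g$ with $p=0$ and $s=1$, the fermionic Lagrangian is $u_1^{-1}(2\partial_+\psi+u_2\partial_+\chi)\partial_-\chi$, up to sign conventions. This is the chiral null model of [11], with its two light-cone coordinates replaced by fermions.

### 5.3 The supergroups $(C^3+A)$, $C^3\otimes A_{1,1}$ and $(2A_{1,1}+2A)^0$

As in [9], put $T_1=T_t$ and $T_2=T_\varphi$. The three superalgebras are as follows.

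| Supergroup | Non-zero brackets | $(Q_1,Q_2)$ | Constraint (5.2) |
|---|---|---|---|
| $(C^3+A)$ | $[T_1,T_4]=T_3,\ \{T_4,T_4\}=T_2$ | $(T_3,T_4)$ | $p_1=0$ |
| $C^3\otimes A_{1,1}$ | $[T_1,T_4]=T_3$ | $(T_3,T_4)$ | $p_1=0$ |
| $(2A_{1,1}+2A)^0$ | $\{T_3,T_3\}=T_1$ | $(T_4,T_3)$ | none |

**Proposition.** *On these three supergroups, every conformal model of Kerr type has constant $\phi$. The general solution is (5.3), subject to the constraint in the table, with*
$$
\Box u_1=\Box u_2=0,\qquad\Phi=\mathcal C_0+\tfrac12\log|u_1|,\qquad\Lambda=0 .\tag{5.5}
$$

*Proof.* For the first two supergroups, $\delta_t(F,n,m,h)=(0,0,-n,-2m)$. In all three cases the $\tilde T^a$ shift only $h$. By (5.1), the only component of $K$ that can be non-zero is $K_{tt}$. Since $\nabla_a\nabla_b\phi=\frac12\nabla\phi\cdot\nabla g_{ab}$, equation (3.3) gives
$$
\nabla\phi\cdot\nabla g_{\varphi\varphi}=\nabla\phi\cdot\nabla g_{t\varphi}=0 .
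$$
For $\mathsf a\ne0$, the analytic functions $g_{\varphi\varphi}$ and $g_{t\varphi}$ are functionally independent, as their behaviour at large $r$ shows. So $\phi$ is constant.

For $\mathsf a=0$, the first condition makes $\Psi=e^{-2\phi}$ locally a function of $\zeta=(r-2M)\cos\theta$. The trace of (3.3) is $4\Box\phi=|\mathcal DJ|^2$, so (3.5) becomes $\Box\Psi=-4\Lambda\Psi$. In the coordinates $(r,\zeta)$ this reads
$$
\Big(1-\frac{2M}r\Big)^2\Psi''+\frac{2M(\zeta^2\Psi''+\zeta\Psi')}{r^2(r-2M)}+4\Lambda\Psi=0 .
$$
The three functions of $r$ that occur are linearly independent. Hence $\Psi'=0$.

The Theorem now applies. The $\rho_A$ are nilpotent, so in a rigid model they have a common eigenvector in $\ker(J-1)$, and that model is also of type (C). Finally $\lambda=\kappa=0$, so (5.4) gives (5.5). ∎

By result 2 of Sec. 2, each of these solutions also gives a conformal background on every other decomposition with unimodular dual. This includes the non-Abelian duals and all the plurality chains considered in [9].

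• **Comparison with the known solutions**

The harmonic functions in (5.5) include all the multipoles
$$
\mathsf P_l(\xi)\mathsf P_l(\cos\theta),\qquad \mathsf Q_l(\xi)\mathsf P_l(\cos\theta),\qquad \xi=\frac{r-M}{\sqrt{M^2-\mathsf a^2}},
$$
where $\mathsf P_l$ and $\mathsf Q_l$ are the Legendre functions. The solution of [9] is the case $\mathsf a=0$, $n=m=0$, $u_1$ constant and $u_2$ of order $l=0$.

The classification also corrects one point in [9, Sec. 3.3]. For $(2A_{1,1}+2A)^0$, the function $h(r)$ is printed there as the coefficient of $d\chi\wedge d\chi$, where $\chi$ is the coordinate along $T_4$. By (5.3), that coefficient must be constant. Otherwise $(\partial_rJ,[\rho(\tilde T^t),J])\ne0$, which violates (3.3). The function should multiply $d\psi\wedge d\psi$, and the dual background printed there is the dual of this corrected model.

• **A deformation that is regular at the horizon**

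In the three original models of [9], a non-zero $H$ has a pole at $r=2M$. The parameter $m$, absent from that ansatz, allows the pole to be removed. On $C^3\otimes A_{1,1}$ take $u_1=1$, a constant $m\ne0$, and the harmonic function
$$
h=\frac{4mMr_+}{r_+-r_-}\log\frac{r-r_+}{r-r_-}.
$$
The odd right-invariant forms are $-d\psi-t\,d\chi$ and $-d\chi$. The supermetric is the product of Kerr spacetime with $\mathbb R^{0|2}$, the dilaton is constant, and the coefficient of $d\chi\wedge d\chi$ in $B$ is $-\frac12(h+2mt)$. In terms of the ingoing time, defined by $dt_{\rm in}=dt+(r^2+\mathsf a^2)dr/\Delta_r$, we get
$$
H\propto m\Big(dt_{\rm in}-\frac{r+r_+}{r-r_-}\,dr\Big)\wedge d\chi\wedge d\chi .
$$
This field strength is stationary, non-zero and smooth across the future horizon. The function $h+2mt$ is Jacobson's regular time-dependent scalar field [16].

## 6 Conclusion

We have classified the one-loop conformal models of Kerr type with constant reduced dilaton, on all $(4|4)$-dimensional Drinfeld superdoubles with Abelian even part. Every non-rigid model has a constant invariant line in one eigenspace of its fermionic generalized metric, and its couplings obey a linear system. For semi-Abelian superdoubles this line corresponds to a one-dimensional odd ideal, and the system is (5.4). For the three supergroups of [9], a solution with three constants is replaced by the general solution, which contains two arbitrary harmonic functions and allows rotation.

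The results are one-loop statements about the exterior region, with the bosonic couplings fixed as in (2.3). A non-constant reduced dilaton has been excluded only for the superdoubles of Sec. 5.3, and we do not know whether it can occur for others. Since bosonic chiral null models are exact in $\alpha'$ in a suitable scheme [11], it would be interesting to see whether these fermionic models extend to all orders over the $\alpha'$-corrected black hole.
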